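\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\scshape Slow hypergraph bootstrap percolation\\ from the cliques of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hartarsky and Lichev that, for every $r\ge 3$, the $K^r_{r+1}$-bootstrap process on $n$ vertices can last for $\Theta(n^r)$ steps, with a prefactor $r^{-r}\mathrm{e}^{O(r)}$. The initial infection is obtained from the $r$-cliques of an ordinary graph. This graph is built by an induction starting from a path at $r=1$, so the $3$-uniform constructions and case analyses of the earlier proofs are not needed.
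\end{abstract}

\section{Introduction}

\subsection{Background}
In graph bootstrap percolation, which goes back to Bollob\'as~\cite{Bol}, an edge becomes infected once it is the only healthy edge in a copy of a fixed graph. The question of how long this can go on was studied for cliques in~\cite{BPRS,Mat,BKPS}, and is the subject of the survey~\cite{FMS}.

For complete $r$-uniform hypergraphs with $r\ge3$, Noel and Ranganathan~\cite{NR} showed that the maximal time on $n$ vertices has order $n^r$ when the clique has at least $r+2$ vertices. The remaining case of $r+1$ vertices was settled by Hartarsky and Lichev~\cite{HL} and, independently, by Espuny D\'iaz, Janzer, Kronenberg and Lada~\cite{EJKL}. More recently, Liu, Nie, Piga and Sch\"ulke~\cite{LNPS} improved the constant in the trivial upper bound. The purpose of this note is to give a simpler proof of the result of~\cite{HL}.

\subsection{Model and result}
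Let $V$ be a set of $n$ vertices and let $G_0$ be a family of $r$-subsets of $V$, which we call \emph{infected}. In the \emph{$K^r_{r+1}$-bootstrap process}, $G_t$ is obtained from $G_{t-1}$ as follows: for every $(r+1)$-set $f\subset V$ with exactly one $r$-subset outside $G_{t-1}$, we add that $r$-subset. The \emph{running time} is the least $t$ with $G_t=G_{t+1}$, and $T_r(n)$ is its maximum over all choices of $G_0$.

\begin{theorem}[Hartarsky and Lichev~\cite{HL}]\label{thm:main}
If $r\ge 3$ and $n\ge 2r^2$, then
\[\frac{n^r}{2^{r+3}r^r}\le T_r(n)\le \frac{n^r\mathrm{e}^r}{r^r}.\]
\end{theorem}

Our proof is self-contained. It gives $2^{r+1}$ in place of $2^{r+3}$, although this gain is only a matter of rounding. It also covers the larger cliques of~\cite{NR}, as explained at the end of Section~\ref{sec:proof}.

\subsection{Outline of the proof}
The proofs in~\cite{HL,EJKL} pass from a slow process in uniformity $r$ to a slow process in uniformity $r+1$. Such an induction cannot begin before $r=3$, since $T_2(n)$ is only logarithmic (see~\cite{BPRS}). Both papers therefore design a $3$-uniform example and follow its evolution case by case.

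We induct instead on a static property of a graph, namely that its $(r+1)$-cliques are strung along a sequence of $r$-cliques. For $r=1$ a path has this property, and attaching one more path takes us from $r$ to $r+1$ (Proposition~\ref{prop:chain}). The process is considered only once, in Lemma~\ref{lem:time}, where we infect all $r$-cliques except the later terms of the sequence. For $r\ge3$, an $(r+1)$-set in which all $r$-subsets but one are cliques is itself a clique, so the infection cannot leave the sequence.

Several ingredients come from earlier work. Chains of cliques are the standard source of lower bounds on running times~\cite{BPRS,Mat,BKPS}. Traversing a sequence alternately forwards and backwards, with a new vertex for each pass, is the idea of~\cite[Section~2]{NR}, and the connecting vertices between passes are as in~\cite[Section~2]{HL}. A similar attachment of a path, in the complement graph, was used for independent set reconfiguration by Bousquet, Durain, Pierron and Thomass\'e~\cite{BDPT}. What is new here is the reduction to the cliques of a graph, which lets this one step produce the whole construction.

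\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
A \emph{clique} of a graph is a set of pairwise adjacent vertices, not necessarily maximal, and an \emph{$r$-clique} is a clique of size $r$. We write $[a,b]$ for the set of integers from $a$ to $b$.

\begin{definition}\label{def:chain}
Let $r,T\ge1$. A sequence $(e_i)_{i=0}^T$ of distinct $r$-sets of vertices of a graph $\Gamma$ is an \emph{$r$-chain of length $T$} in $\Gamma$ if the sets $f_i=e_{i-1}\cup e_i$, $i\in[1,T]$, have size $r+1$ and
\begin{enumerate}[(i)]
\item the cliques of $\Gamma$ with more than $r$ vertices are exactly $f_1,\dots,f_T$;
\item for each $i\in[1,T]$, the only terms of the sequence contained in $f_i$ are $e_{i-1}$ and $e_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:time}
Let $r\ge3$. If some graph $\Gamma$ on $n$ vertices has an $r$-chain $(e_i)_{i=0}^T$, then $T_r(n)\ge T$.
\end{lemma}

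\begin{proof}
Let $K$ be the family of $r$-cliques of $\Gamma$, which contains every $e_i$ by (i). For $t\in[0,T]$, set
\[G_t=K\setminus\{e_i\colon i>t\}.\]
It suffices to show that, for $t\in[1,T]$, one step of the process turns $G_{t-1}$ into $G_t$.

Suppose that an $(r+1)$-set $f$ has exactly one $r$-subset outside $G_{t-1}$. Any two vertices of $f$ lie together in $r-1\ge2$ of its $r$-subsets, hence in a member of $G_{t-1}\subset K$, so they are adjacent. Thus $f$ is a clique, and by (i) only the sets $f_i$ can infect anything. By (ii), the $r$-subsets of $f_i$ outside $G_{t-1}$ are those of $e_{i-1}$ and $e_i$ whose index is at least $t$. There are none if $i<t$, two if $i>t$, and only $e_t$ if $i=t$. So this step infects $e_t$ and nothing else.
\end{proof}

The next proposition, proved in Section~\ref{sec:construction}, supplies long chains.

\begin{proposition}\label{prop:chain}
For all $r\ge1$ and $k\ge2$, some graph on $r(2k-1)$ vertices has an $r$-chain of length $2k^r-2$.
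\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lfloor (n+r)/(2r)\rfloor$, so that $r(2k-1)\le n$ and $k\ge (n-r)/(2r)\ge 2$. Add isolated vertices to the graph of Proposition~\ref{prop:chain} until it has $n$ vertices. This preserves the chain, so Lemma~\ref{lem:time}, Bernoulli's inequality and $n\ge2r^2$ give
\[T_r(n)\ge 2k^r-2\ge k^r\ge\left(\frac{n}{2r}\right)^r\left(1-\frac rn\right)^r\ge\left(\frac{n}{2r}\right)^r\left(1-\frac{r^2}{n}\right)\ge\frac{n^r}{2^{r+1}r^r}.\]
On the other hand, each step before stationarity infects a new $r$-set, so $T_r(n)\le\binom nr\le n^r/r!\le n^r\mathrm{e}^r/r^r$.
\end{proof}

The same argument applies to the $K^r_m$-bootstrap process for any fixed $m\ge r+2\ge5$, in which $m$-sets take the place of $(r+1)$-sets. Add to $\Gamma$ a set $U$ of $m-r-1$ vertices, each adjacent to all other vertices. The $m$-cliques are then exactly the sets $f_i\cup U$, and any two vertices of an $m$-set lie in $\binom{m-2}{r-2}\ge2$ of its $r$-subsets. Hence the proof of Lemma~\ref{lem:time} goes through, and we recover the $\Theta(n^r)$ running time of~\cite{NR}.

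\section{The construction---proof of Proposition~\ref{prop:chain}}\label{sec:construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.2cm,y=0.7cm]
\draw[gray!35] (1,1) grid[xstep=1,ystep=1] (5,5);
\draw[very thick,red] (1,1)--(5,1)--(5,3)--(1,3)--(1,5)--(5,5);
\foreach \x in {1,...,5}{
  \foreach \y in {1,3,5}{\fill (\x,\y) circle (2.2pt);}
}
\fill (5,2) circle (2.2pt);
\fill (1,4) circle (2.2pt);
\foreach \x/\i in {1/0,2/1,3/2,4/3,5/4}{\node at (\x,0.3) {$e_{\i}$};}
\node at (0.5,1) {$u_1$};
\node at (0.5,2) {$w_1$};
\node at (0.5,3) {$u_2$};
\node at (0.5,4) {$w_2$};
\node at (0.5,5) {$u_3$};
\end{tikzpicture}
\caption{The induction step for $T=4$ and $k=3$. A dot in column $e_i$ and row $v$ stands for the term $e_i\cup\{v\}$ of the new chain. Each red segment between neighbouring dots stands for their union.}
\label{fig:step}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
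We fix $k$ and use induction on $r$. For $r=1$, the vertices of a path on $2k-1$ vertices, listed in order, form a $1$-chain of length $2k-2$.

Now let $(e_i)_{i=0}^T$ be an $r$-chain in a graph $\Gamma$ on $r(2k-1)$ vertices, with $T=2k^r-2$. Put $g_j=e_T$ for odd $j$ and $g_j=e_0$ for even $j$. Form $\Gamma'$ by adding to $\Gamma$ a path
\[u_1\,w_1\,u_2\,w_2\,\cdots\,w_{k-1}\,u_k\]
on $2k-1$ \emph{new} vertices, and joining each $u_j$ to all vertices of $\Gamma$ and each $w_j$ to the vertices of $g_j$. Writing $ev$ for $e\cup\{v\}$, consider the sequence
\begin{equation}\label{eq:sequence}
e_0u_1,\dots,e_Tu_1,\quad g_1w_1,\quad e_Tu_2,\dots,e_0u_2,\quad g_2w_2,\quad e_0u_3,\dots,e_Tu_3,\quad\dots,
\end{equation}
which ends with the block of $u_k$ (see Figure~\ref{fig:step}). Its terms are distinct $(r+1)$-sets, each with exactly one new vertex, and its length is $k(T+1)+(k-1)-1=2k^{r+1}-2$. The unions of consecutive terms are
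\begin{equation}\label{eq:unions}
f_iu_j\quad(i\in[1,T],\ j\in[1,k])\qquad\text{and}\qquad g_jw_ju_j,\ \ g_jw_ju_{j+1}\quad(j\in[1,k-1]),
\end{equation}
all of which are $(r+2)$-cliques of $\Gamma'$. We check that \eqref{eq:sequence} is an $(r+1)$-chain in $\Gamma'$.

For (i), let $C$ be a clique of $\Gamma'$ with at least $r+2$ vertices, and recall that the $u_j$ are pairwise non-adjacent.
\begin{itemize}
\item If $C$ contains some $w_j$, then $C\subset g_j\cup\{w_j,u_j,u_{j+1}\}$ and $C$ omits $u_j$ or $u_{j+1}$. Since $|g_j|=r$, it equals $g_jw_ju_j$ or $g_jw_ju_{j+1}$.
\item Otherwise, $C$ has at most one new vertex, and so at least $r+1$ vertices in $\Gamma$. By (i) for $\Gamma$, the latter form some $f_i$, and hence $C=f_iu_j$ for some $j$.
\end{itemize}
In both cases $C$ appears in \eqref{eq:unions}.

For (ii), the only terms of \eqref{eq:sequence} inside $f_iu_j$ are $e_{i-1}u_j$ and $e_iu_j$, by (ii) for $\Gamma$. Every other set in \eqref{eq:unions} consists of $r$ vertices of $\Gamma$ and two new vertices, so it contains only two $(r+1)$-sets with exactly one new vertex. These are the two consecutive terms of which it is the union.
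\end{proof}

\end{document}
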